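\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor={red},citecolor={blue},urlcolor={blue}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\fz}{\mathfrak z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Orth}{\mathrm{O}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\latt}[1]{{\langle{#1}\rangle}}
\def\div{\operatorname{div}}

\begin{document}

\title{Poincar\'e series and free algebras of modular forms on ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}


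\begin{abstract}
In this paper we give an elementary proof of the theorem of Wang and Williams that characterizes free algebras of modular forms on $\U(n,1)$ by the divisor of a Jacobian. One lemma on power sums, applied to Poincar\'e series, takes the place of the Baily--Borel compactification and of the theorems of Armstrong and Gottschling. As a corollary we obtain their theorem on restricting free algebras from $\Orth(2n,2)$ to $\U(n,1)$ without classifying reflections, and we show that its vanishing hypothesis is automatic.
\end{abstract}

\maketitle

\begin{small}
\tableofcontents
\end{small}

\section{Introduction}

In this paper we simplify the proof of the Jacobian criterion for free algebras of modular forms on ball quotients. The Shephard--Todd--Chevalley theorem says that a finite linear group has a free algebra of invariants exactly when it is generated by reflections. For arithmetic groups, generation by reflections is still necessary, by a topological argument \cite{VP89}. Building on the Jacobian of Aoki and Ibukiyama \cite{AI05} and on ideas of Vinberg \cite{Vin13}, Wang \cite{Wan21} found a condition that is both necessary and sufficient on domains of type IV. Wang and Williams carried it over to complex balls \cite{WW21a}, where it produced more than forty free algebras, and then to forms with poles on hyperplane arrangements \cite{WW21b}. These criteria are used in the finiteness theorems for free algebras of Maeda--Ohara \cite{MO25} and Li--Wang \cite{LW26}.

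The proofs that we know of all pass through a compactification. In \cite{WW21a}, the theorem of Baily and Borel \cite{BB66} shows that free generators identify the quotient of the affine cone with the complement of finitely many curves in $\CC^{n+1}$. Theorems of Armstrong \cite{Arm68} and Gottschling \cite{Got69} on fundamental groups and smooth points of quotients then produce the reflections. We use none of these three results. Our only tools are textbook complex analysis and Koecher's principle. The latter is also needed in \cite{WW21a}, and we recall its short proof.

We now state the results. Let $L$ be a Hermitian lattice of signature $(n,1)$, $n>1$, over an imaginary quadratic field $\F=\QQ(\sqrt d)$, and let $\cA$ be the cone of complex vectors of negative norm. As in \cite[Theorem 3.3]{WW21a}, an algebra of modular forms on $\cA$ is called \emph{free} if it is a polynomial algebra on $\dim\cA=n+1$ modular forms, this number being its transcendence degree. We use the same convention for orthogonal groups.

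\begin{theorem}[see Theorem \ref{th:criterion} and Proposition \ref{prop:factors}]\label{mth1}
Let $\Gamma\le\U(L)$ have finite index, and let $F_0,\dots,F_n$ be modular forms for $\Gamma$ with trivial character. The following are equivalent.
\begin{enumerate}
\item The $F_j$ freely generate the algebra $M_*(\Gamma)$ of modular forms.
\item The $F_j$ separate the orbits of $\Gamma$ in $\cA$.
\item The Jacobian of the $F_j$ is a cusp form with divisor $\sum_H(m_H-1)H$. Here $H$ runs over the mirrors of reflections in $\Gamma$, and $m_H$ is the largest order of a reflection in $\Gamma$ with mirror $H$.
\end{enumerate}
If these hold, then $\Gamma$ is generated by reflections, and each $\Gamma$-orbit of mirrors is the divisor of a modular form with a multiplier system.
\end{theorem}

Without condition (2), this is \cite[Theorem 1.1]{WW21a} in its detailed form \cite[Theorems 3.3 and 3.4]{WW21a}. The implication $(1)\Rightarrow(2)$ holds because Poincar\'e series separate orbits, and $(2)\Rightarrow(3)$ is a local computation. For $(3)\Rightarrow(1)$, the $F_j$ serve as local coordinates, and differentiation with respect to them lowers the weight. Forms of negative weight vanish, so every form is a polynomial in the $F_j$. Our main observation is that this argument also applies to the Poincar\'e series of the reflection subgroup $W\le\Gamma$, although $W$ is not known to have finite index. These series are therefore $\Gamma$-invariant, which forces $W=\Gamma$. A single induction thus gives both freeness and generation by reflections.

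Several ingredients are due to others. The separation of orbits by Poincar\'e series is classical; see \cite{Car57}. The two computations in Proposition \ref{prop:Jacobian} appear in \cite[\S 3]{WW21a}. For $\Gamma$-invariant forms our induction is that of \cite[Theorem 5.1]{Wan21} and \cite[Theorem 3.4]{WW21a}, with their quotients of Jacobians read as partial derivatives. Meromorphic series like the one in Proposition \ref{prop:factors} were used by Looijenga \cite{Loo03}.

Condition (2) also shortens the proof of the second theorem of Wang and Williams. Their proof compares the unitary reflections with the orthogonal ones, separately over the Gaussian and Eisenstein integers, and then matches the multiplicities of two Jacobians. With (2) it is enough to compare orbits.

\begin{theorem}[see Theorem \ref{th:twins} and Proposition \ref{prop:automatic}]\label{mth2}
Let $L_\ZZ$ be the trace form of $L$, and let $\Lambda\le\Orth^+(L_\ZZ)$ be a finite-index subgroup for which $M_*(\Lambda)$ is free.
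\begin{enumerate}
\item If $n$ of the $2n+1$ generators vanish on $\cA$, then the restrictions of the others freely generate $M_*(\Lambda\cap\U(L))$.
\item If $d=-1$ or $-3$, and $\Lambda$ is $\Orth^+(L_\ZZ)$ or its discriminant kernel, then such generators exist.
\end{enumerate}
\end{theorem}

Part (1) contains \cite[Theorem 1.2]{WW21a}, and part (2) answers Question (3) of \cite[\S 8]{WW21a}.

The paper has four further sections. In \S\ref{sec:prelim} we fix notation and discuss Poincar\'e series. Theorem \ref{mth1} is proved in \S\ref{sec:Jacobian} and Theorem \ref{mth2} in \S\ref{sec:twins}. We close with a question in \S\ref{sec:question}.

\section{Modular forms on the complex ball}\label{sec:prelim}
The first two subsections collect standard material. The third contains the two lemmas on which the proof rests.

\subsection{Unitary modular forms}
The Hermitian form $\latt{-,-}$ on $V=L\otimes_{\mathcal O_\F}\CC$ is linear in its first argument. The cone
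$$
\cA=\{z\in V:\ \latt{z,z}<0\}
$$
is a $\CC^*$-bundle over the ball. We fix a finite-index subgroup $\Gamma\le\U(L)$; it acts properly discontinuously on $\cA$. A function has \emph{weight} $k\in\ZZ$ if $F(tz)=t^{-k}F(z)$ for all $t\in\CC^*$. We write $M_k(\Gamma)$ for the space of holomorphic $\Gamma$-invariant functions of weight $k$ on $\cA$, and $M_*(\Gamma)=\bigoplus_kM_k(\Gamma)$. A series $\sum g_\nu$ converges \emph{normally} if $\sum\sup_K|g_\nu|<\infty$ for every compact set $K$.

We use the following textbook facts about complex manifolds (see e.g.\ \cite{GR84}). The last is needed only in \S\ref{sec:twins}.
\begin{enumerate}
\item[(A)] Holomorphic functions extend across analytic subsets of codimension at least two.
\item[(B)] An injective holomorphic map between manifolds of equal dimension is locally biholomorphic.
\item[(C)] A holomorphic map with discrete fibres between manifolds of equal dimension is open.
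\end{enumerate}

A cusp is represented by a nonzero isotropic vector $\ell\in L\otimes\QQ$. Cusps exist, since an indefinite rational quadratic form in $2n+2\ge 5$ variables is isotropic. Choose an isotropic $\ell'\in L\otimes\QQ$ with $\latt{\ell,\ell'}=1$, and put
$$
F(\tau,\fz)=F(\tau\ell-i\ell'+\fz),\qquad \fz\in\{\ell,\ell'\}^\perp\cong\CC^{n-1},\quad 2\operatorname{Im}\tau>\latt{\fz,\fz}.
$$

\begin{lemma}[Koecher's principle]\label{lem:Koecher}
At each cusp there is a real $N>0$ such that every $F\in M_k(\Gamma)$ has an expansion $F(\tau,\fz)=\sum_{j\ge0}a_j(\fz)q^j$, where $q=e^{2\pi i\tau/N}$ and $a_0$ is constant. Moreover $M_0(\Gamma)=\CC$, and $M_k(\Gamma)=0$ for $k<0$.
\end{lemma}

\begin{proof}
The unipotent unitary maps
$$
(\tau,\fz)\mapsto\big(\tau+t+i\latt{\fz,\lambda}+\tfrac i2\latt{\lambda,\lambda},\ \fz+\lambda\big),\qquad t\in\RR,\ \lambda\in\CC^{n-1},
$$
are rational when $it\in\F$ and $i\lambda\in L\otimes\QQ$. Hence they lie in $\Gamma$ for $t$ in some $N\ZZ$ and $\lambda$ in some lattice of full rank. It follows that $F=\sum_{j\in\ZZ}a_jq^j$, where $a_j$ is entire and $|a_j(\fz)|e^{-\pi j\latt{\fz,\fz}/N}$ is periodic, and so bounded. By Liouville's theorem, $a_0$ is constant and $a_j=0$ for $j<0$.

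The group $\SL_2(\QQ)$ acts unitarily on the plane with basis $\ell,-\sqrt d\,\ell'$. So $F(\tau\ell-\sqrt d\,\ell')$ is an elliptic modular form of weight $k$ for a finite-index subgroup of $\SL_2(\ZZ)$, holomorphic at all cusps by the first paragraph. If $k\le0$ it is constant, and if $k<0$ it is zero. As $\ell'$ varies, these planes cover a dense subset of $\cA$. For $k\le0$ we conclude that $F$ is constant in the direction of $\ell$. Thus $F(\tau,\fz)=a_0$, and $a_0=0$ if $k<0$.
\end{proof}

A modular form, possibly with a character, is a \emph{cusp form} if its expansion at every cusp involves only positive powers of $q$.

\subsection{Reflections and mirrors}\label{sec:mirrors}
A \emph{reflection} is a unitary map of finite order whose fixed space is a hyperplane $r^\perp$ with $\latt{r,r}>0$. Its \emph{mirror} is $H=r^\perp\cap\cA$. The elements of $\Gamma$ that fix $H$ pointwise form a finite group acting faithfully on $\CC r$. This group is therefore cyclic, of order $m_H$. Let $W$ be the normal subgroup of $\Gamma$ generated by the reflections in $\Gamma$, and put
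$$
R=\sum_H(m_H-1)H,
$$
where the sum is over their mirrors.

Let $\cA^\circ$ be obtained from $\cA$ by removing those fixed spaces of subgroups of $\Gamma$ that have codimension at least two. These spaces form a locally finite family in $\cA$. The stabilizer of a point $z\in\cA^\circ$ fixes a hyperplane through $z$ pointwise, so it lies in $W$. In suitable linear coordinates $x_0,\dots,x_n$ on $V$, it is the group of $m$-th roots of unity acting on $x_0$. Here $m=m_H$ if $z$ lies on a mirror $H=\{x_0=0\}$, and $m=1$ otherwise. Hence $\cA^\circ/W$ and $\cA^\circ/\Gamma$ are both complex manifolds, and near the image of $z$ they have the same chart
\begin{equation}\label{eq:chart}
(x_0^m,x_1,\dots,x_n).
\end{equation}

\subsection{Poincar\'e series}

\begin{lemma}\label{lem:powers}
Let $p\ge1$ be an integer, and let $(a_\nu)$ be a family of complex numbers with $\sum|a_\nu|^p<\infty$. The power sums $\sum_\nu a_\nu^k$, $k\ge p$, determine the set of nonzero $a_\nu$.
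\end{lemma}

\begin{proof}
They are the Taylor coefficients at $t=0$ of $\sum_\nu a_\nu^p/(1-a_\nu t)$. This function is meromorphic on $\CC$, and its poles are exactly the points $1/a_\nu$ with $a_\nu\ne0$.
\end{proof}

\begin{lemma}\label{lem:separate}
There is an integer $p$ such that, for every subgroup $G\le\Gamma$, the series
$$
P^G_{k,v}(z)=\sum_{\gamma\in G}\latt{\gamma z,v}^{-k},\qquad v\in\cA,\quad k\ge p,
$$
converge normally on $\cA$ and together separate the orbits of $G$.
\end{lemma}

\begin{proof}
Fix a norm on $\End(V)$. Let $S$ be the set of $T\in\End(V)$ with $\|T\|=1$ and $\latt{Tz,v}\ne0$ for all $z,v\in\cA$. It contains every $\gamma/\|\gamma\|$, because two negative vectors are never orthogonal. For $T\ne0$ the function $\latt{Tz,v}$ is holomorphic in $(z,\bar v)$ and not identically zero. By Hurwitz's theorem on limits of zero-free functions, $S$ is closed, and hence compact. So for $z,v$ in a compact subset of $\cA$ there is $c>0$ with
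$$
|\latt{\gamma z,v}|\ge c\|\gamma\|\quad\text{for all }\gamma\in\Gamma.
$$
Since $\Gamma$ lies in the lattice $\End(L)$, the series converge normally once $k$ exceeds the $\ZZ$-rank of that lattice.

Suppose $z'\notin Gz$. Choose $v\in\cA$ orthogonal to none of the countably many nonzero vectors $z'-\gamma z$, $\gamma\in G$. Then $\latt{z',v}^{-1}$ occurs in the family $(\latt{\gamma z',v}^{-1})_{\gamma\in G}$ but not in $(\latt{\gamma z,v}^{-1})_{\gamma\in G}$. By Lemma \ref{lem:powers}, $P^G_{k,v}(z')\ne P^G_{k,v}(z)$ for some $k\ge p$.
\end{proof}

\section{The Jacobian criterion for free algebras}\label{sec:Jacobian}
In this section we prove Theorem \ref{mth1}. Let $F_j\in M_{k_j}(\Gamma)$ for $0\le j\le n$. We write $J$ for the Jacobian determinant of
$$
\mathbf F=(F_0,\dots,F_n):\cA\longrightarrow\CC^{n+1}
$$
in linear coordinates on $V$. It is well defined up to a nonzero constant.

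\begin{proposition}\label{prop:Jacobian}
\begin{enumerate}
\item $J$ is a cusp form of weight $n+1+\sum k_j$ and character $\det^{-1}$.
\item Let $G=W$ or $\Gamma$. Then $J$ is nonzero with divisor $R$ if and only if $\mathbf F$ is locally biholomorphic on $\cA^\circ/G$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The chain rule gives the weight and the character. At a cusp, use the linear coordinates $(s,\tau,\fz)$ of $\tau\ell-is\ell'+\fz$. Along $s=1$, Euler's identity lets us replace the row $(\partial_sF_j)_j$ of the determinant by $(-k_jF_j)_j$. By Lemma \ref{lem:Koecher}, all entries are then power series in $q$, and the row $(\partial_\tau F_j)_j$ is divisible by $q$.

(2) By the chain rule, $J$ is $mx_0^{m-1}$ times the Jacobian of $\mathbf F$ in the chart \eqref{eq:chart}. A divisor on $\cA$ is determined by its restriction to $\cA^\circ$, so the claim follows.
\end{proof}

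\begin{theorem}\label{th:criterion}
Conditions (1), (2) and (3) of Theorem \ref{mth1} are equivalent, and they imply $W=\Gamma$.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. The series $P^\Gamma_{k,v}\in M_k(\Gamma)$ are polynomials in the $F_j$, and they separate orbits by Lemma \ref{lem:separate}.

$(2)\Rightarrow(3)$. The map $\mathbf F$ is injective on the manifold $\cA^\circ/\Gamma$, so it is locally biholomorphic there by (B). Apply Proposition \ref{prop:Jacobian}.

$(3)\Rightarrow(1)$ and $W=\Gamma$. By Proposition \ref{prop:Jacobian}, the $F_j$ are local coordinates at every point of the connected manifold $Y=\cA^\circ/W$. In particular they are algebraically independent, and $k_j>0$ by Lemma \ref{lem:Koecher}. The derivations $\partial_j=\partial/\partial F_j$ act on holomorphic functions on $Y$. They lower weights by $k_j$, and they commute with $\Gamma/W$ because the $F_j$ are $\Gamma$-invariant.

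Let $\cN_k$ be the space of holomorphic functions $g$ of weight $k$ on $Y$ for which $\sum_{\gamma\in\Gamma/W}g\circ\gamma$ converges normally. Cauchy's estimates give $\partial_j\cN_k\subseteq\cN_{k-k_j}$. We claim that
\begin{equation}\label{eq:claim}
\cN_k\subseteq\CC[F_0,\dots,F_n]\quad\text{for all }k\in\ZZ.
\end{equation}
Let $g\in\cN_k$, and suppose first that $k<0$. For every $e\ge1$, the power sum $\sum_{\gamma\in\Gamma/W}(g\circ\gamma)^e$ extends by (A) to an element of $M_{ek}(\Gamma)=0$. Hence $g=0$ by Lemma \ref{lem:powers}. If $k=0$, it follows that every $\partial_jg$ vanishes, so $g$ is constant. For $k>0$ the claim follows by induction from Euler's identity
$$
k\,g=\sum_{j=0}^nk_jF_j\,\partial_jg.
$$

Now $P^W_{k,v}\in\cN_k$ for $k\geq p$, as one sees by grouping the terms of $P^\Gamma_{k,v}$ into cosets of $W$. By \eqref{eq:claim} the functions $P^W_{k,v}$ are $\Gamma$-invariant. They separate the orbits of $W$, so $\Gamma z=Wz$ for all $z\in\cA$. Taking $z$ with trivial stabilizer gives $W=\Gamma$. The convergence condition defining $\cN_k$ is then empty, and \eqref{eq:claim} says that the $F_j$ generate $M_*(\Gamma)$.
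\end{proof}

This completes the proof of the criterion. The remaining assertion of Theorem \ref{mth1} concerns the factors of $J$.

\begin{proposition}\label{prop:factors}
Suppose the $F_j$ freely generate $M_*(\Gamma)$, and let $H$ be the mirror of a reflection $\sigma\in\Gamma$. Then the reduced divisor $\Gamma H$ is the divisor of a modular form for $\Gamma$ of rational weight with a multiplier system.
\end{proposition}

\begin{proof}
Take a nonzero $r\in(\sigma-1)L$, so that $H=r^\perp\cap\cA$. Put $k=12n$ and
$$
\Phi(z)=\sum_{u\in\Gamma r}\latt{z,u}^{-k}.
$$
The lattice vectors $u\in\Gamma r$ all have the same Hermitian norm, so $u/\|u\|$ approaches the isotropic cone as $\|u\|\to\infty$. No nonzero isotropic vector is orthogonal to a negative one. For $z$ in a compact subset of $\cA$ we therefore have $|\latt{z,u}|\ge c\|u\|$ with $c>0$, for all but finitely many $u$. As $k>2n+2$, the series defines a $\Gamma$-invariant meromorphic function of weight $k$.

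Proportional vectors in $\Gamma r$ differ by a factor in $\F$ which is an eigenvalue of an element of $\Gamma$. This factor is a unit of $\mathcal O_\F$, and hence a twelfth root of unity. So terms with the same pole are equal, and the polar divisor of $\Phi$ is $k\cdot\Gamma H$.

Since $\det^{12}=1$ on $\Gamma$, both $J^k$ and $J^k\Phi$ lie in $M_*(\Gamma)$. Thus $\Phi=A(\mathbf F)/B(\mathbf F)$ with coprime weighted homogeneous polynomials $A$ and $B$. By Proposition \ref{prop:Jacobian} (2), the common zeros of $A(\mathbf F)$ and $B(\mathbf F)$ have codimension at least two. Hence $\div B(\mathbf F)=k\cdot\Gamma H$. The ball is simply connected, so $B(\mathbf F)$ has a holomorphic $k$-th root on it, and this is the required form.
\end{proof}

\section{Twin algebras on orthogonal and unitary groups}\label{sec:twins}
In this section we prove Theorem \ref{mth2}. The trace form $L_\ZZ$ is the group $L$ with the bilinear form $(x,y)=\mathrm{Tr}_{\F/\QQ}\latt{x,y}$ of signature $(2n,2)$. We identify $V$ with the $i$-eigenspace of the complex structure in $L_\ZZ\otimes\CC=V\oplus\overline V$. Then $V$ is isotropic, and $\latt{z,v}=(z,\bar v)$ on $V$. Let $\cA_\Orth$ be the connected component of
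$$
\{z\in L_\ZZ\otimes\CC:\ (z,z)=0,\ (z,\bar z)<0\}
$$
that contains $\cA$. It is a manifold of dimension $2n+1$, and $\cA=\cA_\Orth\cap V$.

Let $\Lambda$ be a finite-index subgroup of the group $\Orth^+(L_\ZZ)$ of isometries preserving $\cA_\Orth$. It acts properly discontinuously on $\cA_\Orth$, and $M_*(\Lambda)$ is defined as in \S\ref{sec:prelim}. The group $\Gamma=\Lambda\cap\U(L)$ has finite index in $\U(L)$. It is the stabilizer of $V$ in $\Lambda$, because a real map that preserves $V$ also preserves $\overline V$. If $\Lambda$ is the orthogonal discriminant kernel, then $\Gamma$ is the unitary one.

\begin{lemma}\label{lem:separateO}
The algebra $M_*(\Lambda)$ separates the orbits of $\Lambda$ in $\cA_\Orth$.
\end{lemma}

\begin{proof}
The manifold $\cA_\Orth$ is connected and lies in no hyperplane. So the proof of Lemma \ref{lem:separate} applies to the pairing $(z,\bar v)$, provided that this has no zero on $\cA_\Orth\times\cA_\Orth$. If $|(z,\bar v)|=|(z,v)|$, then $(z,tv+\bar t\bar v)=0$ for some $t\in\CC^*$. A real negative vector would then be orthogonal to the negative plane spanned by the real and imaginary parts of $z$, which the signature forbids. The inequality $|(z,\bar v)|>|(z,v)|$ holds for $z=v$, so by connectedness it holds everywhere.
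\end{proof}

The next theorem contains Theorem \ref{mth2} (1). Its proof uses the generic injectivity of $\cA/\Gamma\to\cA_\Orth/\Lambda$; compare \cite[Appendix A]{YZ18}.

\begin{theorem}\label{th:twins}
Suppose the image of the restriction map $M_*(\Lambda)\to M_*(\Gamma)$ is generated by $n+1$ modular forms $F_0,\dots,F_n$. Then these forms freely generate $M_*(\Gamma)$.
\end{theorem}

\begin{proof}
We verify condition (2) of Theorem \ref{mth1}. By Lemma \ref{lem:separateO}, each fibre of $\mathbf F:\cA\to\CC^{n+1}$ lies in one $\Lambda$-orbit. The fibres are therefore discrete, and $\mathbf F$ is open by (C).

Suppose $\mathbf F(z)=\mathbf F(z')$. Choose points $z_\nu\to z$ in $\cA$ outside the countably many proper subspaces $V\cap\gamma^{-1}V$, $\gamma\in\Lambda\setminus\Gamma$. By openness there are points $z'_\nu\to z'$ in $\cA$ with $\mathbf F(z'_\nu)=\mathbf F(z_\nu)$ for large $\nu$. Then $z'_\nu=\gamma_\nu z_\nu$ with $\gamma_\nu\in\Lambda$, and the choice of $z_\nu$ forces $\gamma_\nu\in\Gamma$. Since $\cA/\Gamma$ is Hausdorff, $z'\in\Gamma z$.
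\end{proof}

For Theorem \ref{mth2} (2) we follow Springer's argument for regular elements of finite reflection groups \cite[Theorem 4.2]{Spr74}.

\begin{proposition}\label{prop:automatic}
Let $d=-1$ or $-3$, and let $\Lambda$ be normal in $\Orth^+(L_\ZZ)$. If $M_*(\Lambda)$ is free, then its $2n+1$ generators can be chosen so that $n$ of them vanish on $\cA$.
\end{proposition}

\begin{proof}
Let $\rho\in\Orth^+(L_\ZZ)$ be multiplication by a unit $\zeta\ne\pm1$ of $\mathcal O_\F$. The map $\theta=\zeta^{-1}\rho$ on $L_\ZZ\otimes\CC$ acts as $1$ on $V$ and as $\zeta^{-2}\ne1$ on $\overline V$. Its fixed locus in $\cA_\Orth$ is thus $\cA$. It has finite order and normalizes $\Lambda$, so it acts on the graded algebra $M_*(\Lambda)$. Let $\mathfrak m$ be the ideal generated by the forms of positive weight. An eigenbasis of a $\theta$-stable graded complement of $\mathfrak m^2$ in $\mathfrak m$ gives free generators $G_0,\dots,G_{2n}$ with $G_j\circ\theta=\varepsilon_jG_j$. Those with $\varepsilon_j\ne1$ vanish on $\cA$, and it remains to count them.

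A real map that fixes $V$ pointwise is the identity, so some $z\in\cA$ has trivial stabilizer in $\Lambda$. By Lemma \ref{lem:separateO} and (B), the $G_j$ are coordinates on $\cA_\Orth$ near $z$. In these coordinates, the fixed locus of $\theta$ is cut out by the $G_j$ with $\varepsilon_j\ne1$. Their number is therefore the codimension of $\cA$, which is $n$.
\end{proof}

\section{An open question}\label{sec:question}
The criterion of \cite{WW21b} for modular forms with poles on a hyperplane arrangement rests on Looijenga's compactification. Can it also be proved by the method of \S\ref{sec:Jacobian}? One would need to control the pole orders of the power sums in the proof of \eqref{eq:claim}.

\end{document}
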